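\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\epsilon}

\title[Schramm's formula and Green's function: a short proof]
{Schramm's formula and the Green's function\\ for two SLEs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for all $0<\kappa\le4$, of the formulas of Lenells and
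Viklund for the passage probability and the Green's function of
SLE$_\kappa(2)$ and of two SLE$_\kappa$ curves growing toward infinity. Both
formulas are expressed through one positive real integral, whose boundary
behavior follows from dominated convergence. The Green's function is then shown
to exist, and is identified, by a one-dimensional argument with no geometric
estimates on the curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two basic questions about a Schramm--Loewner evolution (SLE) curve and an
interior point $z$ are on which side of $z$ the curve passes, and how likely it
is to come close to $z$. For one chordal curve the answers are Schramm's formula
\cite{S} and the SLE Green's function \cite{RS,LW}. In both cases It\^o's formula
leads to an ordinary differential equation with an elementary solution.

For two curves growing toward infinity, each of which is an SLE$_\kappa(2)$
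\cite{D07}, one gets partial differential equations instead. Gamsa and Cardy
\cite{GC} predicted the passage probabilities when the starting points coincide;
see \cite{D15} for a rigorous theory of such fusion. For distinct starting
points both questions were answered by Lenells and Viklund \cite{LV}, in terms
of contour integrals found by the screening method of \cite{DF}. Their proof,
which is the only one we know of, has two long parts. The boundary values of the
integrals are obtained from an asymptotic theory developed in a companion paper
\cite{LVb}. The existence of the Green's function is obtained from crossing and
diameter estimates, which control the density of SLE$_\kappa(2)$ with respect to
SLE$_\kappa$ under the two-sided radial measure.

We prove the same theorems without either part. There are three steps.

\begin{enumerate}
\item We write the screening integral $H$ that appears in the Green's function
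as a beta average of a positive function of one variable. The tools are
classical: the Feynman parameter formula, which is a Dirichlet average in the
sense of Carlson \cite{C}, and a circular contour as in the Mehler--Dirichlet
integral for Legendre functions. Every estimate on $H$ that we need is then
immediate.

\item We show that the gradient of the function in Schramm's formula is obtained
from the gradient of the \emph{same} integral $H$, by exchanging the two
components and inserting elementary weights. Thus no second integral has to be
analyzed, and Schramm's martingale argument \cite{S} applies directly.

\item We observe that in the radial parametrization the force point perturbs the
angle process of chordal SLE by a monotone term, whose total variation after
time $t$ is at most $\pi e^{-2t/\kappa}$ on every path. Testing against
eigenfunctions of the chordal process then gives the existence and the value of
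the Green's function together.
\end{enumerate}

Several other ingredients are borrowed. Differential equations for screening
integrals are derived by exhibiting a total derivative, as in \cite{DF,D06,LV}.
The collapse of the Pochhammer contour for $4<\kappa<8$ is taken from the
heuristic Section~4 of \cite{LV}. The radial parametrization is the standard one
for chordal SLE, see \cite{LW}. Zhan has used orthogonal polynomials for
diffusions associated with SLE Green's functions \cite{Z1}, and the merging of
force points in his study of boundary Green's functions \cite{Z2}; Step~3 is
related to both ideas.

\subsection{Outline of the paper}
Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} sets up
the radial parametrization. Steps 1, 2 and 3 are carried out in
Sections~\ref{sec:H}, \ref{sec:schramm} and~\ref{sec:green}.
Section~\ref{sec:two} deduces the Green's function for the pair of curves.

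\section{Main results}\label{sec:main}

Let $0<\kappa\le4$ and put
\[
a=\frac2\kappa,\qquad \alpha=4a,\qquad \beta=\alpha-1,\qquad d=1+\frac1\alpha .
\]
Thus $a\ge1/2$, $\alpha\ge2$ and $\beta\ge1$. Complex powers are principal unless
we say otherwise, and $z=x+iy$ is a point of the upper half-plane $\HH$.

For real $\xi_1<\xi_2$, \emph{SLE$_\kappa(2)$ started from $(\xi_1,\xi_2)$} is the
curve $\gamma$ from $\xi_1$ to $\infty$ generating the Loewner chain
\begin{equation}\label{eq:loewner}
\partial_tg_t(z)=\frac{a}{g_t(z)-\xi_1(t)},\qquad
d\xi_1(t)=\frac{a\,dt}{\xi_1(t)-\xi_2(t)}+dW_t .
\end{equation}
Here $g_0(z)=z$, $\xi_1(0)=\xi_1$, $\xi_2(t)=g_t(\xi_2)$, and $W$ is a standard
Brownian motion.

For the \emph{multiple SLE$_\kappa$ system} $(\gamma_1,\gamma_2)$ from
$(\xi_1,\xi_2)$ to $\infty$ we use the following standard description of its law.
The curve $\gamma_1$ is SLE$_\kappa(2)$ started from $(\xi_1,\xi_2)$. Given
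$\gamma_1$, the curve $\gamma_2$ is chordal SLE$_\kappa$ from $\xi_2$ to $\infty$ in
the component of $\HH\smallsetminus\gamma_1$ to the right of $\gamma_1$. See
\cite{D07}, \cite[Section~4]{MS2} and \cite[Section~1.1]{CHW}.

\subsection{Schramm's formula}
For $\xi>0$ let
\begin{equation}\label{eq:M}
\begin{split}
\cM(z,\xi)={}&y^{\alpha-2}z^{-\frac\alpha2}(z-\xi)^{-\frac\alpha2}
\bar z^{1-\frac\alpha2}(\bar z-\xi)^{1-\frac\alpha2}\\
&\times\int_{\bar z}^z(u-z)^\alpha(u-\bar z)^{\alpha-2}
u^{-\frac\alpha2}(u-\xi)^{-\frac\alpha2}\,du,
\end{split}
\end{equation}
where the path avoids the branch cuts and crosses $\R$ to the right of $\xi$.

\begin{thm}[{Schramm's formula; \cite[Theorem 2.1]{LV}}]\label{thm:schramm}
Let $0<\kappa\le4$, $\xi>0$ and $z\in\HH$. If $\gamma$ is SLE$_\kappa(2)$ started
from $(0,\xi)$, then
\[
\PP(z\text{ lies to the left of }\gamma)
=\frac1{c_\alpha}\int_x^\infty\re\cM(x'+iy,\xi)\,dx',
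\]
where
\[
c_\alpha=-\frac{2\pi^{3/2}\,\Gamma(\frac{\alpha-1}2)\,\Gamma(\frac{3\alpha}2-1)}
{\Gamma(\frac\alpha2)^2\,\Gamma(\alpha)} .
\]
\end{thm}

This is also the probability that $z$ lies to the left of both curves of the
multiple SLE system, since that event depends on $\gamma_1$ only.

\subsection{The Green's function}
Let
\[
I=\int_A^{(z+,\xi_2+,z-,\xi_2-)}(u-z)^{\beta}(u-\bar z)^{\beta}
(u-\xi_1)^{-\frac\alpha2}(\xi_2-u)^{-\frac\alpha2}\,du .
\]
The Pochhammer contour follows the segment $[\xi_2,z]$ and leaves $\bar z$ and
$\xi_1$ outside. The integrand is continued along it from its principal value at
$A=(z+\xi_2)/2$. For noninteger $\alpha$ set
\begin{equation}\label{eq:G}
\GG(z,\xi_1,\xi_2)=\frac1{\hat c}\,y^{\alpha+\frac1\alpha-2}
|z-\xi_1|^{-\beta}|z-\xi_2|^{-\beta}\im\big(e^{-i\pi\alpha}I\big),
\end{equation}
where
\[
\hat c=\frac{4\sin^2(\frac{\pi\alpha}2)\sin(\pi\alpha)\,
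\Gamma(1-\frac\alpha2)\,\Gamma(\frac{3\alpha}2-1)}{\Gamma(\alpha)} .
\]
For integer $\alpha$, define $\GG$ by continuity; Lemma~\ref{lem:Gh} shows that
this is possible. Let $\Upsilon_\infty(z)$ be half the conformal radius at $z$ of
the component containing $z$ of the complement in $\HH$ of the curve or curves.

\begin{thm}[{Green's function; \cite[Theorem 2.6]{LV}}]\label{thm:green}
Let $0<\kappa\le4$, $\xi_1<\xi_2$ and $z\in\HH$. For SLE$_\kappa(2)$ started from
$(\xi_1,\xi_2)$,
\[
\lim_{\ee\downarrow0}\ee^{d-2}\,\PP(\Upsilon_\infty(z)\le\ee)
=c_*\,\GG(z,\xi_1,\xi_2),
\qquad c_*=\frac{2}{\int_0^\pi\sin^\alpha\theta\,d\theta}.
\]
\end{thm}

\begin{cor}[{Two curves; \cite[Corollary 2.9]{LV}}]\label{cor:two}
Let $0<\kappa\le4$, $\xi_1<\xi_2$ and $z\in\HH$. For the multiple SLE$_\kappa$
system from $(\xi_1,\xi_2)$ to $\infty$,
\[
\lim_{\ee\downarrow0}\ee^{d-2}\,\PP(\Upsilon_\infty(z)\le\ee)
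=c_*\big(\GG(z,\xi_1,\xi_2)+\GG(-\bar z,-\xi_2,-\xi_1)\big).
\]
\end{cor}

\subsection{Remarks}
\begin{itemize}
\item No result of \cite{LV,LVb} is used below. Apart from \eqref{eq:loewner},
the only facts about SLE used for the two theorems are the qualitative ones in
Section~\ref{sec:facts}. The corollary also uses the one-point estimate for
ordinary chordal SLE.

\item On the way to Theorem~\ref{thm:green}, Lenells and Viklund show that the
SLE$_\kappa(\rho)$ Green's function exists for $0\le\rho<8-\kappa$. We do not need
that auxiliary result, and we do not reprove it for $\rho\neq2$.

\item Lemmas~\ref{lem:beta} and~\ref{lem:Gh} give a simple form of the fusion
limit. With $\theta=\arg z$ and $N$ as in \eqref{eq:H},
\[
\lim_{\xi\downarrow0}\GG(z,0,\xi)=\frac{2^\alpha}{N}\,y^{d-2}\sin^\beta\theta
\int_0^\theta(\cos\phi-\cos\theta)^\beta\,d\phi .
\]
For $\kappa=4$ this is $\frac2\pi y^{d-2}(\sin\theta-\theta\cos\theta)\sin\theta$,
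in agreement with \cite{LV}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

For $j=1,2$ we use the coordinates
\[
\theta_j=\arg(z-\xi_j),\qquad x_j=\cot\theta_j=\frac{x-\xi_j}{y},\qquad
r_j=\sqrt{1+x_j^2}=\frac1{\sin\theta_j}.
\]
Thus $0<\theta_1<\theta_2<\pi$ and $x_1>x_2$. We write
$\partial_j=\partial/\partial x_j$ and
\[
\cD=\frac\alpha2\cdot\frac{r_1^2\partial_1-r_2^2\partial_2}{x_1-x_2}.
\]
Replacing $(z,\xi_1,\xi_2)$ by $(g_t(z),\xi_1(t),\xi_2(t))$ turns the coordinates
into processes. The letter $C$ denotes a finite constant that depends only on
$\kappa$ and may change from line to line.

\subsection{Schramm--Loewner evolution}\label{sec:facts}
Almost surely $\gamma$ is a simple curve, it stays in $\HH$ after time $0$, it
misses the given point $z$, and it tends to $\infty$. Indeed, $\xi_2(t)-\xi_1(t)$
is a Bessel process of dimension $\alpha+1$ and never vanishes. By Girsanov's
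theorem, the law of $\gamma$ on bounded time intervals is therefore absolutely
continuous with respect to chordal SLE$_\kappa$, which has the first three
properties \cite{RS}. For the last one see \cite[Theorem~1.3]{MS1}, and also
\cite{WW} when $\kappa=4$.

Let $D$ be the component of $\HH\smallsetminus\gamma$ to the right of $\gamma$. If
$z\in D$, let $S=\sin(\pi\omega)$, where $\omega$ is the harmonic measure of
$(\xi_2,\infty)$ in $D$ seen from $z$. The next lemma is essentially
\cite[Lemma~3]{S}.

\begin{lemma}\label{lem:angles}
Let $t\to\infty$. If $z$ lies to the left of $\gamma$, then $\theta_1(t)$ and
$\theta_2(t)$ tend to $\pi$. If $z\in D$, then $\theta_1(t)\to0$ and
$\sin\theta_2(t)\to S$.
\end{lemma}

\begin{proof}
By conformal invariance, $\theta_1(t)/\pi$ is the probability that a Brownian
motion from $z$ leaves $\HH\smallsetminus\gamma[0,t]$ through $(-\infty,\xi_1)$ or
the left side of $\gamma[0,t]$. Likewise $1-\theta_2(t)/\pi$ is the probability
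that it leaves through $(\xi_2,\infty)$. For almost every Brownian path, the exit
from $\HH\smallsetminus\gamma[0,t]$ coincides with the exit from
$\HH\smallsetminus\gamma$ once $t$ is large. Apply bounded convergence.
\end{proof}

\subsection{Radial parametrization}
Put $\Upsilon_t=\im g_t(z)/|g_t'(z)|$, which is half the conformal radius of
$\HH\smallsetminus\gamma[0,t]$ at $z$. It decreases strictly from $y$, and its
limit is $\Upsilon_\infty(z)>0$ by kernel convergence. With $Z_j=g_t(z)-\xi_j(t)$
and $\Delta=\xi_2(t)-\xi_1(t)$, equation \eqref{eq:loewner} gives
\begin{gather*}
d\log Z_2=-\frac{a\,dt}{Z_1\Delta},\qquad
d\log Z_1=\Big(a-\frac12\Big)\frac{dt}{Z_1^2}-\frac{dW}{Z_1}-d\log Z_2,\\
d\log\Upsilon_t=-2a\,\frac{(\im Z_1)^2}{|Z_1|^4}\,dt .
\end{gather*}
From now on we change time so that $\Upsilon_t=ye^{-2at}$. The new time runs over
$[0,T)$, where $T<\infty$ is defined by $\Upsilon_\infty(z)=ye^{-2aT}$, and
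Lemma~\ref{lem:angles} describes the limit $t\uparrow T$. Note that
\begin{equation}\label{eq:scale}
(ye^{-2at})^{d-2}=y^{d-2}e^{\beta t/2}.
\end{equation}
Taking imaginary parts above, we get
\begin{align}
d\theta_1&=(1-2a)\cot\theta_1\,dt+dB-d\theta_2,\label{eq:sde1}\\
d\theta_2&=\frac{a\,r_1^2}{x_1-x_2}\,dt
=\frac{a\sin\theta_2}{\sin\theta_1\sin(\theta_2-\theta_1)}\,dt,\label{eq:sde2}
\end{align}
where $B$ is a Brownian motion run until time $T$. Since
$\partial_{\theta_j}=-r_j^2\partial_j$, the generator of this diffusion is
\begin{equation}\label{eq:gen}
\cA=\tfrac12r_1^2\big(r_1^2\partial_1^2+\alpha x_1\partial_1+\cD\big).
\end{equation}
When we apply It\^o's formula up to time $T$, we first stop at capacity time $n$
and then let $n\to\infty$.

\begin{lemma}\label{lem:decay}
The process $\theta_2$ is increasing, and $\pi-\theta_2(t)\le\pi e^{-at}$ for
$t<T$.
\end{lemma}

\begin{proof}
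We have $\sin\theta_1\sin(\theta_2-\theta_1)\le\sin^2(\theta_2/2)$. Hence
\eqref{eq:sde2} gives $d\theta_2/dt\ge2a\cot(\theta_2/2)\ge a(\pi-\theta_2)$.
\end{proof}

\section{The screening integral}\label{sec:H}

For $x_1\ge x_2$ let $Q=(v+x_1)^{-\alpha/2}(v+x_2)^{-\alpha/2}$ and
\begin{equation}\label{eq:H}
H(x_1,x_2)=\frac1{iN}\int_{-i}^{i}(1+v^2)^\beta Q\,dv,\qquad
N=\frac{2\pi\,\Gamma(\frac{3\alpha}2-1)}{\Gamma(\alpha)\,\Gamma(\frac\alpha2)} .
\end{equation}
The path lies in $\{\re v>0\}$ apart from its endpoints, and crosses $\R$ once, to
the right of $-x_2$. On it $(1+v^2)^\beta=(v-i)^\beta(v+i)^\beta$. The path can be
held fixed under small changes of $(x_1,x_2)$, so $H$ is smooth and can be
differentiated under the integral sign. The definition makes sense for every
$\alpha>1$.

\subsection{A real representation}
For $s\in\R$ write $s=\cot\theta$ with $0<\theta<\pi$, put $r=\sqrt{1+s^2}$, and
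define
\begin{equation}\label{eq:K}
K(s)=\frac{2^\alpha}N\int_0^\theta(r\cos\phi-s)^\beta\,d\phi>0 .
\end{equation}
Let $\langle\,\cdot\,\rangle$ denote the average over $U\in(0,1)$ with respect to
the probability density proportional to $(U(1-U))^{\alpha/2-1}$, and let
$X=Ux_1+(1-U)x_2$.

\begin{lemma}[Beta average]\label{lem:beta}
$H(x_1,x_2)=\langle K(X)\rangle$.
\end{lemma}

\begin{proof}
We have $Q=\langle(v+X)^{-\alpha}\rangle$. For real $v>-x_2$ this follows from the
substitution $U'=U(v+x_1)/(v+X)$, and it extends analytically to all
$v\notin(-\infty,-x_2]$. By Fubini's theorem $H(x_1,x_2)=\langle H(X,X)\rangle$.

To compute $H(s,s)$, take the circular path $v+s=re^{i\phi}$, $|\phi|\le\theta$.
On it $1+v^2=2(v+s)(r\cos\phi-s)$ and $dv=i(v+s)\,d\phi$. The powers of $v+s$
cancel because $\beta+1=\alpha$, and we get $H(s,s)=K(s)$.
\end{proof}

In particular $H$ is real. Define
\[
\Phi=r_2^{-\beta}H,\qquad \Psi=-\beta^{-1}r_2^{1-\beta}\,\partial_2H .
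\]

\begin{lemma}[Boundary behavior]\label{lem:bdry}
On $\{x_1>x_2\}$ the following hold.
\begin{enumerate}
\item[(i)] $\Phi$, $\Psi$ and $-r_2^{1-\beta}\partial_1H$ are positive and bounded.
\item[(ii)] $\partial_1H\to0$ as $x_1\to\infty$ with $x_2$ fixed.
\item[(iii)] $\Phi\to1$ and $\Psi\to1$ as $x_2\to-\infty$, uniformly for $x_1$ in
bounded sets.
\end{enumerate}
\end{lemma}

\begin{proof}
The integrand in \eqref{eq:K} vanishes at $\phi=\theta$, so
\begin{equation}\label{eq:Kprime}
-K'(s)=\frac{2^\alpha\beta}N\int_0^\theta
(r\cos\phi-s)^{\beta-1}(1-\cos\theta\cos\phi)\,d\phi>0 .
\end{equation}
For $s\ge x_2$ we have $r\cos\phi-s\le r-s\le r_2-x_2\le2r_2$. Since $\beta\ge1$,
\[
K(s)\le Cr_2^\beta,\qquad |K'(s)|\le C\theta\,r_2^{\beta-1}\qquad(s\ge x_2).
\]
Now $\partial_1H=\langle UK'(X)\rangle$, $\partial_2H=\langle(1-U)K'(X)\rangle$ and
$X\ge x_2$. This gives (i). It also gives (ii) by dominated convergence, because
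$\theta\to0$ as $s\to\infty$.

As $s\to-\infty$, formulas \eqref{eq:K} and \eqref{eq:Kprime} give
$K(s)\sim k|s|^\beta$ and $-K'(s)\sim\beta k|s|^{\beta-1}$, where
\[
k=\frac{2^\alpha}N\int_0^\pi(1+\cos\phi)^\beta\,d\phi
=\frac{2\pi\,\Gamma(2\alpha-1)}{N\,\Gamma(\alpha)^2}.
\]
Along any sequence with $x_2\to-\infty$ and $x_1$ bounded, $X/r_2\to-(1-U)$. By
dominated convergence, $\Phi$ and $\Psi$ both tend to
\[
k\,\langle(1-U)^\beta\rangle
=k\,\frac{\Gamma(\alpha)\,\Gamma(\frac{3\alpha}2-1)}
{\Gamma(\frac\alpha2)\,\Gamma(2\alpha-1)}=1.\qedhere
\]
\end{proof}

\subsection{Differential equations}

\begin{lemma}\label{lem:pde}
On $\{x_1>x_2\}$,
\begin{gather}
(x_1-x_2)\,\partial_1\partial_2H=\tfrac\alpha2(\partial_1H-\partial_2H),
\label{eq:epd}\\
r_j^2\partial_j^2H+(2-\alpha)x_j\partial_jH=\tfrac{\alpha\beta}2H-\cD H,
\qquad j=1,2.\label{eq:pde}
\end{gather}
\end{lemma}

\begin{proof}
We have
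\[
\partial_jQ=-\frac\alpha2\,\frac{Q}{v+x_j},\qquad
\partial_j^2Q=\frac\alpha2\Big(1+\frac\alpha2\Big)\frac{Q}{(v+x_j)^2}.
\]
The first identity shows that $Q$ itself satisfies the Euler--Darboux equation
\eqref{eq:epd}. Next, logarithmic differentiation and partial fractions give
\[
\begin{split}
\partial_v\frac{(1+v^2)^\alpha Q}{v+x_j}=(1+v^2)^\beta Q\,\bigg\{
&\beta+\frac{(2-\alpha)x_j}{v+x_j}-\frac{(1+\frac\alpha2)r_j^2}{(v+x_j)^2}\\
&+\frac{\alpha}{2(x_1-x_2)}\Big(\frac{r_1^2}{v+x_1}-\frac{r_2^2}{v+x_2}\Big)\bigg\}.
\end{split}
\]
The left side has integral zero from $-i$ to $i$. Multiplying by $-\alpha/2$ and
integrating gives \eqref{eq:pde}.
\end{proof}

\section{Schramm's formula}\label{sec:schramm}

Let
\[
b=\int_\R(1+s^2)^{-\alpha/2}\,ds
=\frac{\sqrt\pi\,\Gamma(\frac{\alpha-1}2)}{\Gamma(\frac\alpha2)},
\qquad w=\frac{(r_1r_2)^{-\alpha}}{\beta b},
\]
and note that $c_\alpha=-Nb$.

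\begin{lemma}\label{lem:p}
There is a bounded smooth real function $p$ on $\{x_1>x_2\}$ such that
\begin{equation}\label{eq:conj}
\partial_1p=w\,r_2^2\,\partial_2H,\qquad \partial_2p=w\,r_1^2\,\partial_1H,
\end{equation}
and, uniformly in $x_2<x_1$, $p\to0$ as $x_1\to\infty$ and $p\to1$ as
$x_1\to-\infty$. It satisfies $\cA p=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:pde}, the function
\[
\partial_j(w\,r_j^2\,\partial_jH)
=w\big(r_j^2\partial_j^2H+(2-\alpha)x_j\partial_jH\big)
\]
is the same for $j=1$ and $j=2$. Hence \eqref{eq:conj} has a solution $p$ on the
half-plane $\{x_1>x_2\}$.

The first equation in \eqref{eq:conj} reads $\partial_1p=-r_1^{-\alpha}\Psi/b$.
Since $\Psi$ is bounded, $p$ has a finite limit as $x_1\to\infty$. This limit does
not depend on $x_2$: by Lemma~\ref{lem:bdry}(i),(ii) and $\alpha\ge2$, the
derivative $\partial_2p$ is bounded and tends to $0$ as $x_1\to\infty$. We
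normalize the limit to be $0$, so that
\[
p(x_1,x_2)=\frac1b\int_{x_1}^\infty(1+s^2)^{-\alpha/2}\,\Psi(s,x_2)\,ds .
\]
Thus $p$ is bounded and tends to $0$ uniformly as $x_1\to\infty$. If
$x_1\to-\infty$, then also $x_2\to-\infty$, and $p\to1$ by
Lemma~\ref{lem:bdry}(iii) and dominated convergence. Finally, by \eqref{eq:conj}
and \eqref{eq:epd},
\[
(r_1^2\partial_1^2+\alpha x_1\partial_1+\cD)p
=w\,r_1^2r_2^2\Big(\partial_1\partial_2H
+\frac\alpha2\cdot\frac{\partial_2H-\partial_1H}{x_1-x_2}\Big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schramm}]
By Lemma~\ref{lem:p}, $p(x_1(t),x_2(t))$ is a bounded martingale. By
Lemma~\ref{lem:angles}, it tends to $1$ if $z$ lies to the left of $\gamma$, and to
$0$ otherwise. So the probability in the theorem equals $p(x_1,x_2)$.

It remains to express $p$ through $\cM$. The substitution $u=x+yv$ in
\eqref{eq:M}, with $(\xi_1,\xi_2)=(0,\xi)$, gives
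\[
y\cM=(r_1r_2)^{-\alpha}(x_1-i)(x_2-i)
\int_{-i}^i(1+v^2)^\beta\,\frac{v-i}{v+i}\,Q\,dv .
\]
Since
\[
\partial_v\big[(1+v^2)^\beta(v-i)Q\big]
=(1+v^2)^\beta\Big(\beta\,\frac{v-i}{v+i}\,Q-\sum_{j=1}^2(x_j+i)\,\partial_jQ\Big),
\]
the last integral equals $(iN/\beta)\sum_j(x_j+i)\,\partial_jH$. Hence
\[
y\cM=iNb\,w\big(r_1^2(x_2-i)\,\partial_1H+r_2^2(x_1-i)\,\partial_2H\big).
\]
Taking real parts and using \eqref{eq:conj}, we find
\[
\frac{\re\cM}{c_\alpha}=-\frac{\partial_1p+\partial_2p}{y}
=-\frac{\partial}{\partial x}\,p\Big(\frac xy,\frac{x-\xi}y\Big).
\]
This is positive, and $p\to0$ as $x\to\infty$. Integrating from $x$ to $\infty$
proves the theorem.
\end{proof}

\section{The Green's function}\label{sec:green}

\subsection{The function \texorpdfstring{$h$}{h}}
Define
\[
h=(r_1r_2)^{-\beta}H=\Phi\,\sin^\beta\theta_1 .
\]

\begin{lemma}\label{lem:Gh}
For noninteger $\alpha>1$ we have $\GG(z,\xi_1,\xi_2)=y^{d-2}h(x_1,x_2)$. The right
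side is continuous in $\alpha\in(1,\infty)$, so $\GG$ extends continuously to
integer $\alpha$, with the same formula.
\end{lemma}

\begin{proof}
The reflection formula for $\Gamma$ gives
$\hat c=2N\sin(\pi\alpha)\sin(\frac{\pi\alpha}2)$. By \eqref{eq:G}, it is enough to
show that
\begin{equation}\label{eq:IH}
\im\big(e^{-i\pi\alpha}I\big)
=2\sin(\pi\alpha)\sin\big(\tfrac{\pi\alpha}2\big)\,y^\beta NH .
\end{equation}
Both sides are real-analytic in $\alpha\in(1,\infty)$, so we may assume
$1<\alpha<2$. Then
\[
F(u)=(u-z)^\beta(u-\bar z)^\beta(u-\xi_1)^{-\alpha/2}(u-\xi_2)^{-\alpha/2}
\]
is integrable at $\xi_2$, and the Pochhammer contour can be collapsed onto the
segment $[\xi_2,z]$. On this segment the principal value of the integrand of $I$
is $e^{i\pi\alpha/2}F$. Positive loops around $z$ and $\xi_2$ multiply it by
$e^{2\pi i\alpha}$ and $e^{-i\pi\alpha}$, respectively. Therefore
\[
\begin{split}
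e^{-i\pi\alpha}I
&=e^{-i\pi\alpha/2}(1-e^{2\pi i\alpha})(1-e^{-i\pi\alpha})\int_{\xi_2}^zF\,du\\
&=4\sin(\pi\alpha)\sin\big(\tfrac{\pi\alpha}2\big)\int_{\xi_2}^zF\,du .
\end{split}
\]
Since $F(\bar u)=\overline{F(u)}$,
\[
2i\im\int_{\xi_2}^zF\,du
=\Big(\int_{\bar z}^{\xi_2}+\int_{\xi_2}^z\Big)F\,du=i\,y^\beta NH .
\]
In the last step we moved the path to the right of $\xi_2$ and substituted
$u=x+yv$. This proves \eqref{eq:IH}.
\end{proof}

\begin{lemma}\label{lem:h}
We have $(\cA+\frac\beta2)h=0$ and $0\le h\le C\sin^\beta\theta_1$. Moreover
$h-\sin^\beta\theta_1\to0$ as $\theta_2\to\pi$, uniformly in
$\theta_1\in(0,\theta_2)$.
\end{lemma}

\begin{proof}
The bound is Lemma~\ref{lem:bdry}(i). It shows that $h-\sin^\beta\theta_1$ is small
when $\sin\theta_1$ is small. When $\sin\theta_1$ is bounded below, $x_1$ is bounded
and Lemma~\ref{lem:bdry}(iii) applies. This gives the uniform convergence.

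The factor $R=(r_1r_2)^{-\beta}$ satisfies
\[
r_1^2\partial_1R=-\beta x_1R,\qquad
(r_1^2\partial_1^2+\alpha x_1\partial_1)R=-\beta r_1^{-2}R,\qquad
\cD R=-\tfrac{\alpha\beta}2R .
\]
Since $\alpha-2\beta=2-\alpha$, the product rule and \eqref{eq:gen} give
\begin{equation}\label{eq:RH}
\big(\cA+\tfrac\beta2\big)(RH)=\tfrac12r_1^2R\,
\Big(r_1^2\partial_1^2H+(2-\alpha)x_1\partial_1H+\cD H-\tfrac{\alpha\beta}2H\Big).
\end{equation}
This vanishes by \eqref{eq:pde}.
\end{proof}

\subsection{Three estimates}
Let $h_0$ be the value of $h$ at the starting point. For bounded measurable $f$ on
$[0,\pi]$ set
\[
\mu_t(f)=e^{\beta t/2}\,\E\big[f(\theta_1(t));\,t<T\big],\qquad
m(t)=\mu_t(1)=e^{\beta t/2}\,\PP(T>t).
\]
Our aim is to show that $m(t)\to c_*h_0$.

Let $L=\frac12\partial_\theta^2+(1-2a)\cot\theta\,\partial_\theta$ be the generator
of \eqref{eq:sde1} without the term $d\theta_2$. We use the test functions
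\[
V(\theta)=\theta(\pi-\theta),\qquad
f_n(\theta)=\sin^\beta\theta\;q_n(\cos\theta)\quad(n\ge0),
\]
where $q_n=C_n^{(\alpha/2)}$ is the Gegenbauer polynomial. Recall
\cite[Section~4.7]{Sz} that $q_n$ has degree $n$, that $q_0=1$, and that
\[
(1-u^2)q_n''-(\alpha+1)uq_n'=-n(n+\alpha)q_n .
\]
Moreover $\int_0^\pi q_n(\cos\theta)\sin^\alpha\theta\,d\theta=0$ for $n\ge1$.

All the test functions vanish at $0$ and $\pi$, and they have bounded derivatives
because $\beta\ge1$. They satisfy
\begin{equation}\label{eq:test}
LV\le-1,\qquad \big(L+\tfrac\beta2\big)f_n=-\nu_nf_n,\qquad
\nu_n=\tfrac12n(n+\alpha).
\end{equation}
The inequality holds because $LV=-1+(1-2a)(\pi-2\theta)\cot\theta$ and $2a\ge1$.
The equation follows from the identity
$(L+\frac\beta2)(g\sin^\beta\theta)=(\frac12g''+2a\,g'\cot\theta)\sin^\beta\theta$.

\begin{lemma}\label{lem:three}
Fix $s>0$ and $n\ge1$. As $t\to\infty$,
\begin{align}
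\mu_t(f_0)&=h_0+o(1)\,m(t),\label{eq:a}\\
\mu_{t+1}(f_n)&=e^{-\nu_n}\mu_t(f_n)+o(1)\,m(t),\label{eq:b}\\
m(t+s)&\le e^{\beta s/2}\,\mu_t\big(\min\{1,V/s\}\big)+o(1)\,m(t).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:h}, $e^{\beta t/2}h(x_1(t),x_2(t))$ is a local martingale on
$[0,T)$ and is bounded on bounded time intervals. It tends to $0$ as $t\uparrow T$,
because $\sin\theta_1(t)\to0$. Hence
\[
h_0=e^{\beta t/2}\,\E\big[h(x_1(t),x_2(t));\,t<T\big].
\]
By Lemmas~\ref{lem:decay} and~\ref{lem:h}, on $\{t<T\}$ the difference
$|h-\sin^\beta\theta_1|$ at time $t$ is at most a deterministic $o(1)$. This proves
\eqref{eq:a}.

For a test function $f$, equation \eqref{eq:sde1} gives
\begin{equation}\label{eq:ito}
df(\theta_1)=Lf(\theta_1)\,dt+f'(\theta_1)\,dB-f'(\theta_1)\,d\theta_2 .
\end{equation}
The $dB$ term has a bounded integrand, and $f(\theta_1)\to0$ at time $T$. By
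Lemma~\ref{lem:decay}, the positive measure $d\theta_2$ has mass at most
$\pi e^{-at}$ on $[t,T)$.

Take $f=f_n$ and multiply by the integrating factor $e^{(\beta/2+\nu_n)t}$. By
\eqref{eq:test} the $dt$ terms cancel. Integrating from $t$ to $\min\{t+1,T\}$ and
taking expectations on $\{t<T\}$, we obtain
\[
\big|\mu_{t+1}(f_n)-e^{-\nu_n}\mu_t(f_n)\big|
\le e^{\beta/2}\,\|f_n'\|_\infty\,\pi e^{-at}\,m(t).
\]
This proves \eqref{eq:b}.

Now take $f=V$, and let $\mathcal F_t$ denote the history up to time $t$. Since
$V\ge0$, $LV\le-1$ and $|V'|\le\pi$, equation \eqref{eq:ito} gives
\[
\E[T-t\mid\mathcal F_t]\le V(\theta_1(t))+\pi^2e^{-at}\qquad\text{on }\{t<T\}.
\]
By Markov's inequality, on the same event
\[
\PP(T>t+s\mid\mathcal F_t)\le\min\{1,V(\theta_1(t))/s\}+\pi^2e^{-at}/s .
\]
Taking expectations proves \eqref{eq:c}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:green}}
We first show that $m$ is bounded. Since $V$ vanishes at $0$ and $\pi$, there is a
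$C$ with $e^{\beta/2}V\le\frac14+Cf_0$. So \eqref{eq:c} with $s=1$ and \eqref{eq:a}
give
\[
m(t+1)\le\tfrac12m(t)+Ch_0
\]
for all large $t$. As $m(t)\le e^{\beta t/2}$ is locally bounded, $m$ is bounded.
The error terms in Lemma~\ref{lem:three} therefore tend to $0$.

Next we claim that, for every continuous $f$ on $[0,\pi]$ with $f(0)=f(\pi)=0$,
\begin{equation}\label{eq:weak}
\lim_{t\to\infty}\mu_t(f)=\mu(f),\qquad\text{where}\quad
\mu(f)=\frac{c_*h_0}2\int_0^\pi f(\theta)\sin\theta\,d\theta .
\end{equation}
For $f_0$ this is \eqref{eq:a} together with the definition of $c_*$. For $n\ge1$
we have $\mu(f_n)=0$. By \eqref{eq:b}, the finite number
$\ell=\limsup_t|\mu_t(f_n)|$ satisfies $\ell\le e^{-\nu_n}\ell$, so $\ell=0$. Thus
\eqref{eq:weak} holds for $\sin^\beta\theta$ times any polynomial in $\cos\theta$.
If $f$ has compact support in $(0,\pi)$, Weierstrass' theorem applied to
$f/\sin^\beta\theta$ shows that $f$ is a uniform limit of such functions. The same
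then holds for every $f$ in the claim. Since $m$ is bounded, \eqref{eq:weak}
follows.

Apply \eqref{eq:weak} to $f=\min\{1,V/s\}$. By $f\le1$ and \eqref{eq:c},
\[
\mu(f)\le\liminf_{t\to\infty}m(t)\le\limsup_{t\to\infty}m(t)\le e^{\beta s/2}\mu(f).
\]
Letting $s\downarrow0$ gives $m(t)\to\mu(1)=c_*h_0$.

Finally, put $\ee=ye^{-2at}$. By \eqref{eq:scale} and Lemma~\ref{lem:Gh},
\[
\ee^{d-2}\,\PP(\Upsilon_\infty(z)<\ee)=y^{d-2}m(t)\longrightarrow
c_*\,\GG(z,\xi_1,\xi_2).
\]
Comparing $\ee$ with $(1+\delta)\ee$ and letting $\delta\downarrow0$, we may replace
$<$ by $\le$.\qed

\section{Two paths: Proof of Corollary~\ref{cor:two}}\label{sec:two}

We use the one-point estimate for chordal SLE$_\kappa$. Let $\Omega$ be a simply
connected domain with two marked boundary points, and let $z\in\Omega$. Let
$\Upsilon$ and $\Upsilon'$ be half the conformal radius at $z$ before and after
removing a chordal SLE$_\kappa$ between the marked points. Let $\omega$ be the
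harmonic measure from $z$ of either boundary arc between them. There is a $c>0$
such that, for each $\lambda_0<1$,
\begin{equation}\label{eq:chordal}
\PP(\Upsilon'\le\lambda\Upsilon)
=c_*\lambda^{2-d}\sin^\beta(\pi\omega)\,\big(1+O(\lambda^c)\big),
\qquad0<\lambda\le\lambda_0,
\end{equation}
where the implied constant depends only on $\kappa$ and $\lambda_0$. This is
\cite[Lemma~2.10]{LW}. It is stated there with $\lambda_0=3/4$, but is deduced
directly from \cite[Lemma~2.9]{LW}, which allows any $\lambda_0<1$.

We use the notation of Section~\ref{sec:prelim} for $\gamma=\gamma_1$. Write
$\Upsilon=ye^{-2aT}$ for half the conformal radius at $z$ after removing
$\gamma_1$, and $\Upsilon'\le\Upsilon$ for its value after removing both curves. We
first show that
\begin{equation}\label{eq:mean}
\E\big[\Upsilon^{d-2}S^\beta;\,z\in D\big]=\GG(-\bar z,-\xi_2,-\xi_1).
\end{equation}
Let $\tilde h(x_1,x_2)=h(-x_2,-x_1)$, so that the right side is
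$y^{d-2}\tilde h(x_1,x_2)$. The reflection $(x_1,x_2)\mapsto(-x_2,-x_1)$ preserves
$R$ and exchanges the two equations \eqref{eq:pde}. Hence the computation
\eqref{eq:RH} gives $(\cA+\frac\beta2)\tilde h=0$, and
\[
M_t=y^{d-2}e^{\beta t/2}\,\tilde h(x_1(t),x_2(t))
\]
is a local martingale on $[0,T)$. By Lemmas~\ref{lem:h} and~\ref{lem:decay},
$0\le\tilde h\le C\sin^\beta\theta_2\le Ce^{-a\beta t}$ at time $t$. Since
$a\ge1/2$, the process $M$ is bounded. Now let $t\uparrow T$ and use
Lemmas~\ref{lem:angles} and~\ref{lem:h}. If $z\notin D$, then $\theta_2\to\pi$ and
$M_t\to0$. If $z\in D$, then $\theta_1\to0$, so $\tilde h-\sin^\beta\theta_2\to0$ and
$M_t\to\Upsilon^{d-2}S^\beta$. This proves \eqref{eq:mean}.

Fix $\delta>0$. If $z\notin D$, then $\Upsilon'=\Upsilon$. If $z\in D$, we condition
on $\gamma_1$ and apply \eqref{eq:chordal} to $\gamma_2$ in $D$, with
$\lambda=\ee/\Upsilon$ and $\lambda_0=1/(1+\delta)$. Dominated convergence and
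\eqref{eq:mean} give
\[
\ee^{d-2}\,\PP\big(\Upsilon'\le\ee,\ \Upsilon>(1+\delta)\ee\big)
\longrightarrow c_*\,\GG(-\bar z,-\xi_2,-\xi_1).
\]
The remaining event $\{\Upsilon'\le\ee,\ \Upsilon\le(1+\delta)\ee\}$ contains
$\{\Upsilon\le\ee\}$ and is contained in $\{\Upsilon\le(1+\delta)\ee\}$. By
Theorem~\ref{thm:green}, all limit points of $\ee^{d-2}$ times its probability lie
between $c_*\GG(z,\xi_1,\xi_2)$ and $(1+\delta)^{2-d}c_*\GG(z,\xi_1,\xi_2)$. Adding
the two contributions and letting $\delta\downarrow0$ proves the corollary.\qed

\begin{thebibliography}{99}

\bibitem{C} B.~C. Carlson, \emph{Special Functions of Applied Mathematics},
Academic Press, 1977.

\bibitem{CHW} M.~Chen, C.~Huang and H.~Wu, Multi-time Loewner energy: rate
function for large deviation, arXiv:2602.20642.

\bibitem{DF} Vl.~S. Dotsenko and V.~A. Fateev, Conformal algebra and multipoint
correlation functions in 2D statistical models, \emph{Nuclear Phys. B}
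\textbf{240} (1984), 312--348.

\bibitem{D06} J.~Dub\'edat, Euler integrals for commuting SLEs,
\emph{J. Stat. Phys.} \textbf{123} (2006), 1183--1218.

\bibitem{D07} J.~Dub\'edat, Commutation relations for Schramm--Loewner
evolutions, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007), 1792--1847.

\bibitem{D15} J.~Dub\'edat, SLE and Virasoro representations: fusion,
\emph{Comm. Math. Phys.} \textbf{336} (2015), 761--809.

\bibitem{GC} A.~Gamsa and J.~Cardy, The scaling limit of two cluster boundaries
in critical lattice models, \emph{J. Stat. Mech.} (2005), P12009.

\bibitem{LW} G.~F. Lawler and B.~M. Werness, Multi-point Green's functions for
SLE and an estimate of Beffara, \emph{Ann. Probab.} \textbf{41} (2013),
1513--1555.

\bibitem{LV} J.~Lenells and F.~Viklund, Schramm's formula and the Green's
function for multiple SLE, arXiv:1701.03698.

\bibitem{LVb} J.~Lenells and F.~Viklund, Asymptotic analysis of Dotsenko--Fateev
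integrals, arXiv:1812.07528.

\bibitem{MS1} J.~Miller and S.~Sheffield, Imaginary geometry I: interacting SLEs,
\emph{Probab. Theory Related Fields} \textbf{164} (2016), 553--705.

\bibitem{MS2} J.~Miller and S.~Sheffield, Imaginary geometry II: reversibility of
SLE$_\kappa(\rho_1;\rho_2)$ for $\kappa\in(0,4)$, \emph{Ann. Probab.} \textbf{44}
(2016), 1647--1722.

\bibitem{RS} S.~Rohde and O.~Schramm, Basic properties of SLE,
\emph{Ann. of Math.} \textbf{161} (2005), 883--924.

\bibitem{S} O.~Schramm, A percolation formula, \emph{Electron. Comm. Probab.}
\textbf{6} (2001), 115--120.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American
Mathematical Society, 1975.

\bibitem{WW} M.~Wang and H.~Wu, Level lines of Gaussian free field I:
zero-boundary GFF, \emph{Stochastic Process. Appl.} \textbf{127} (2017),
1045--1124.

\bibitem{Z1} D.~Zhan, Two-curve Green's function for $2$-SLE: the interior case,
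arXiv:1806.09663.

\bibitem{Z2} D.~Zhan, Boundary Green's functions and Minkowski content measure of
multi-force-point SLE$_\kappa(\underline\rho)$, arXiv:2106.12670.

\end{thebibliography}
\end{document}
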